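# Computational complexity of dense Weisfeiler-Leman equivalence

Claude

*Autonomous unpublished manuscript*

## Abstract

Two graphs are homomorphism indistinguishable over a graph class if every graph in the class has equally many homomorphisms to both. Over graphs of tree-width at most $k$, this relation is decided by the $k$-dimensional Weisfeiler-Leman algorithm and is complete for polynomial time. Over graphs of clique-width at most $k$, it was recently shown to be decidable by a dense variant of the algorithm, which takes exponential time.

We determine the complexity of the dense problem for every $k$. It is EXPTIME-complete for each fixed $k\ge3$, so unconditionally it has no polynomial-time algorithm. For $k=2$, that is, over cographs, it is PSPACE-complete. We also prove that homomorphism indistinguishability over chordal graphs is EXPTIME-complete. The lower bounds use one-way switches made of CFI-gadgets, exponentially many of which are stored in a graph of polynomial size.

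## 1 Introduction

The *Weisfeiler-Leman algorithm* compares two graphs by repeatedly refining a coloring of their vertex tuples. Its $k$-dimensional version, $k$-WL, can be described by counting homomorphisms. For a graph class $\mathcal F$, write $G\equiv_{\mathcal F}H$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$, and call $G$ and $H$ *homomorphism indistinguishable* over $\mathcal F$. Dvořák [6] showed that $k$-WL fails to distinguish two graphs exactly when they are homomorphism indistinguishable over the graphs of tree-width at most $k$. The class of all graphs yields isomorphism [11], and the planar graphs yield quantum isomorphism [12].

These examples raise the question of how hard it is to decide $\equiv_{\mathcal F}$ for a fixed class $\mathcal F$, see [1] and [17, Question 9]. We denote this problem by $\mathrm{HomInd}(\mathcal F)$. It is P-complete for tree-width at most $k$ [8], $\mathsf{C_=P}$-hard for complete graphs [1], and undecidable for planar graphs [12]. Seppelt [18] gave a randomized polynomial-time algorithm for every class of bounded tree-width that is definable in counting monadic second-order logic.

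The standard counterpart of tree-width for dense graphs is clique-width. Let $\mathcal{CW}_k$ be the class of graphs of clique-width at most $k$. Curticapean, Neuen, Nikabadi, Seppelt, and Young [5] recently proved that $\mathrm{HomInd}(\mathcal{CW}_k)$ is decidable. Their *dense Weisfeiler-Leman algorithm* colors tuples of vertex sets and thus needs exponential time.

In this paper, we ask whether this cost is inherent. Hardness for a subclass, such as the complete graphs, does not automatically transfer to $\mathcal{CW}_k$, because the additional graphs may distinguish all the hard instances. Sparse instances are also of limited use: $K_{t,t}$-subgraph-free graphs that are equivalent under $4kt$-WL are equivalent under the $k$-dimensional dense algorithm [5]. For ordinary $k$-WL, equivalence is EXPTIME-complete when $k$ is part of the input [14], and it requires time $n^{\Omega(k)}$ for large fixed $k$ [15]. For fixed $k$, however, that problem is in P. We know of no earlier lower bound beyond PSPACE for $\mathrm{HomInd}(\mathcal{CW}_k)$, and of no completeness result.

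**Contribution.** We show that the exponential running time cannot be avoided. All hardness results refer to polynomial-time many-one reductions and to uncolored simple input graphs.

**Theorem 1.** *For every $k\ge3$, the problem $\mathrm{HomInd}(\mathcal{CW}_k)$ is EXPTIME-complete. In particular, there is an $\varepsilon>0$ such that it cannot be decided in time $O(2^{n^\varepsilon})$ on graphs of order $n$.*

The class $\mathcal{CW}_1$ consists of the edgeless graphs and only detects the number of vertices. The next theorem therefore completes the classification.

**Theorem 2.** *The problem $\mathrm{HomInd}(\mathcal{CW}_2)$ is PSPACE-complete.*

The method also reaches a class of unbounded clique-width.

**Theorem 3.** *Homomorphism indistinguishability over chordal graphs is EXPTIME-complete.*

All three lower bounds follow from one statement. A *thick tree* arises from a tree by replacing every node with a nonempty clique and completely joining the cliques of adjacent nodes. A graph is *trivially perfect* if it arises from a rooted forest by joining every node to all its proper ancestors.

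**Theorem 4.** *Let $\mathcal F$ be a class that has bounded clique-width or consists of chordal graphs.*

1. *If $\mathcal F$ contains all thick trees, then $\mathrm{HomInd}(\mathcal F)$ is EXPTIME-hard.*
2. *If $\mathcal F$ contains all trivially perfect graphs, then $\mathrm{HomInd}(\mathcal F)$ is PSPACE-hard.*

Thick trees are trees with added twins, so they have rank-width at most $1$. Bounded rank-width implies bounded clique-width [16]. Hence the first part also applies to the graphs of rank-width at most $r$, for every $r\ge1$.

**Techniques.** Grohe [8] proved P-hardness of $k$-WL-equivalence by simulating monotone circuits with *one-way switches*, which are gadgets that transmit information in one direction only. Our starting point is the idea of Lichter, Raßmann, and Schweitzer [10] to build these switches from the parity gadgets of Cai, Fürer, and Immerman [2]. The simulation of a whole circuit then becomes a system of linear equations over $\mathbb F_2$. We use this linearity to compress the simulation.

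First, we change the switch. The switch of [10] is a CFI-graph over a wall whose width is tuned to one dimension. Ours has many input variables, and its gadgets overlap according to the polynomial design of Nisan and Wigderson [13]. Information moves forward along a tree, while no bounded set of gadgets can move it backward.

Second, we apply the switch to an exponentially large computation. Each variable of the resulting system has an address in $\mathbb F_2^N$. We write it as a sum of new variables, each of which depends on only constantly many address bits. This is in the spirit of the compressed CFI-graphs of [9] and of the lower bounds in [14, 15].

Finally, we choose a dense base graph in which a complete bipartite subgraph can carry all variables of one address, but only those of boundedly many addresses. Graphs of bounded clique-width then behave on the small system as graphs of bounded tree-width do on the large one.

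## 2 Homomorphism counts and dense graph classes

**Preliminaries.** Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A graph has *clique-width* at most $k$ if it can be built from single vertices with labels in $[k]$ by three operations: taking disjoint unions, changing all labels $i$ to $j$, and adding all edges between labels $i$ and $j$ for $i\ne j$. The class $\mathcal{CW}_2$ consists of the *cographs*, which are built from single vertices by disjoint unions and complete joins [4]. A graph is *chordal* if and only if it has a tree decomposition whose bags are cliques [7].

Trivially perfect graphs are cographs, and thick trees are chordal. Thick trees also have clique-width at most $3$. To see this, build every rooted subtree with label $1$ on its top clique and label $3$ elsewhere. To add a parent, create its clique with label $2$, join labels $1$ and $2$, and relabel first $1$ to $3$ and then $2$ to $1$.

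**Cover-width.** We treat clique-width and chordality together by means of an auxiliary parameter. A *layout* of a nonempty graph $F$ is a rooted binary tree whose leaves are the vertices of $F$. For a node $t$, let $U_t$ be the set of leaves in its subtree. Let $E_t$ be the set of edges with exactly one end in $U_t$.

A *piece* of $F$ is either the edge set of a complete bipartite subgraph, not necessarily induced, or the set of all edges that meet a given clique. The graph $F$ has *cover-width* at most $k$ if it has a layout in which every $E_t$ is contained in a union of at most $k$ pieces.

**Lemma 5.** *Graphs of clique-width at most $k$ have cover-width at most $k$. Chordal graphs have cover-width at most $1$.*

*Proof.* The disjoint unions in a clique-width expression define a layout. Vertices that have the same label in the subexpression at $t$ have the same neighbors outside $U_t$. Thus, one piece per label covers $E_t$.

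For a chordal graph, take a rooted tree decomposition into cliques. For each vertex $v$, attach a new leaf $\{v\}$ to a bag containing $v$. Duplicate bags until every node has at most two children, and define $U_t$ using the new leaves. Let $uv$ be an edge with $u\in U_t$ and $v\notin U_t$, and take a bag containing both ends. If this bag is in the subtree at $t$, then the bag of $t$ contains $v$. Otherwise, it contains $u$. So all edges of $E_t$ meet one clique. Deleting the nodes with $U_t=\emptyset$ and suppressing nodes with one child gives a layout. ∎

**The CFI-construction.** We use the following form of the construction from [2]. A *base* is a graph $B$ whose vertices are called *gadgets*. Each gadget carries at most three variables over $\mathbb F_2$ and at most one linear equation in them. Different gadgets may share variables. Every edge of $B$ is declared either *tight* or *loose*.

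The graph $\mathrm{CFI}_1(B)$ has a vertex $(p,a)$ for every gadget $p$ and every assignment $a$ to the variables of $p$ that satisfies its equation. Two vertices $(p,a)$ and $(p',a')$ are adjacent if $pp'$ is a loose edge, or if $pp'$ is a tight edge and $a$ and $a'$ agree on all common variables. The graph $\mathrm{CFI}_0(B)$ is defined in the same way after setting all right-hand sides to $0$.

A *lift* of a homomorphism $h\colon F\to B$ chooses a satisfying assignment $a_v$ of $h(v)$ for every $v\in V(F)$. We require that $a_u$ and $a_v$ agree on common variables whenever $uv\in E(F)$ is mapped to a tight edge. The next lemma is the usual counting argument for CFI-graphs, compare [17].

**Lemma 6.** *We have $\hom(F,\mathrm{CFI}_0(B))=\hom(F,\mathrm{CFI}_1(B))$ if and only if every homomorphism $F\to B$ has a lift.*

*Proof.* Every homomorphism to either CFI-graph projects to a homomorphism $h\colon F\to B$. For fixed $h$, the homomorphisms to $\mathrm{CFI}_1(B)$ are the lifts of $h$, and these are the solutions of a linear system. The homomorphisms to $\mathrm{CFI}_0(B)$ are the solutions of the associated homogeneous system. The two numbers agree if a lift exists. Otherwise, the first is zero and the second is positive. Summing over $h$ proves the lemma. ∎

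## 3 Deciding homomorphism indistinguishability

We begin with the upper bounds. Throughout this section, $G$ and $H$ have at most $n$ vertices. For clique-width, the algorithm is essentially that of [5], and we include a short derivation for completeness.

**Lemma 7.** *Let $\Omega$ be a finite set. Suppose we are given integer-valued functions $g_i$ on $\Omega$ and integer matrices $L_j$ acting on $\mathbb Q^\Omega$. Let $\mathcal A$ be the least subspace that contains $1$ and all $g_i$ and is closed under pointwise products and all $L_j$. Then one can decide in polynomial time whether all functions in $\mathcal A$ agree at two given points.*

*Proof.* By interpolation, $\mathcal A$ contains the indicator function of every level set of each of its members. Partition $\Omega$ by the values of the $g_i$. Then repeatedly refine the partition by the values of $L_j1_C$, for all $j$ and all current classes $C$. All class indicators lie in $\mathcal A$. After at most $|\Omega|$ rounds the partition is stable. The span of its class indicators then has all the required closure properties, so it equals $\mathcal A$. ∎

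**Lemma 8.** *Homomorphism indistinguishability can be decided in time $2^{O(kn)}$ over $\mathcal{CW}_k$, and in time $2^{O(n\log n)}$ over chordal graphs.*

*Proof.* Let $\Omega$ be the disjoint union of $(2^{V(G)})^k$ and $(2^{V(H)})^k$. For a labeled graph $F$, let $f_F(S_1,\dots,S_k)$ count the homomorphisms to the respective graph that map all vertices with label $i$ into $S_i$, for every $i$. A single vertex with label $i$ gives the function $|S_i|$. Disjoint union corresponds to the pointwise product. Relabeling $i$ to $j$ substitutes $S_j$ for $S_i$, which is a linear map.

Adding the edges between labels $i$ and $j$ is also linear. We use Möbius inversion to count homomorphisms by the exact images of the label classes. We then keep the terms in which the $i$-th and $j$-th images are completely adjacent, and sum again.

Thus, the functions $f_F$ for the constructible labeled graphs, including the empty graph, span a space as in Lemma 7. It remains to compare the points $(V(G),\dots,V(G))$ and $(V(H),\dots,V(H))$.

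For chordal graphs, let $\Omega_\ell$ be the disjoint union of the sets of ordered $\ell$-cliques of $G$ and of $H$. Put $\Omega=\Omega_0\cup\dots\cup\Omega_n$. For a chordal graph $F$ with a marked ordered $\ell$-clique, let $f_F$ count homomorphisms by the image of this clique, and let $f_F$ vanish outside $\Omega_\ell$. Gluing along marked cliques corresponds to the pointwise product. The following operations are linear: reordering the marked vertices, unmarking one, and adding a new marked vertex adjacent to exactly the marked vertices.

All these operations preserve chordality. By following a tree decomposition into cliques, they generate every marked chordal graph of clique number at most $n$ from fully marked cliques. Graphs of larger clique number map to neither $G$ nor $H$. So Lemma 7, applied to the two points of $\Omega_0$, decides the problem. ∎

**Lemma 9.** *The problem $\mathrm{HomInd}(\mathcal{CW}_2)$ is in PSPACE.*

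*Proof.* Let $\Omega$ be the disjoint union of $2^{V(G)}$ and $2^{V(H)}$. Let $f_F(S)$ count the homomorphisms from $F$ to the subgraph induced by $S$. Define

$$\hat f(A)=\sum_{A_0\subseteq A}(-1)^{|A\setminus A_0|}f(A_0),\qquad (f*g)(S)=\sum_{A,A'}\hat f(A)\,\hat g(A'),$$

where the last sum ranges over completely adjacent sets $A,A'\subseteq S$. The complete join of $F$ and $F'$ has the function $f_F*f_{F'}$. Hence the span $\mathcal A$ of the functions of all cographs, including the empty graph, is closed under $*$ and under pointwise products.

Write $S\sim_0S'$ if $|S|=|S'|$. Write $S\sim_{d+1}S'$ if $S\sim_dS'$ and $1_C*1_{C'}$ agrees at $S$ and $S'$ for all $\sim_d$-classes $C,C'$. By induction, the indicators of all these classes lie in $\mathcal A$.

Conversely, if a cograph $F$ has clique number at most $d+1$, then $f_F$ is constant on $\sim_d$-classes. This follows by induction on $d$, because every component with more than one vertex is a join of two cographs of smaller clique number. Therefore $G\equiv_{\mathcal{CW}_2}H$ if and only if $V(G)\sim_nV(H)$.

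To test $\sim_{d+1}$, enumerate representatives of $C$ and $C'$ and evaluate the sums, calling the test for $\sim_d$ recursively. Each sum has $2^{O(n)}$ terms from $\{0,1,-1\}$. The recursion has depth $n$, so polynomial space suffices. ∎

## 4 Hardness

We reduce from a succinct version of the monotone circuit value problem. An *address* is a vector in $\mathbb F_2^N$, where $N\ge1$ is given in unary. A *subcube* is a set of addresses specified by fixing some coordinates.

A *program* consists of finitely many *predicates*, a list of rules, and a goal. A *fact* is an expression $P(c)$ with a predicate $P$ and an address $c$. A *rule* has the form

$$P(c)\ \leftarrow\ P_1(c+\delta_1),\dots,P_r(c+\delta_r)\qquad\text{for all }c\in D.$$

Here $0\le r\le2$, the predicates $P,P_1,\dots,P_r$ are pairwise distinct, the $\delta_i$ are addresses, and $D$ is a subcube. The *derivable* facts form the least set closed under the rules. The *goal* is a fact $P_*(c_*)$.

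A program is *layered* if it comes with integer ranks for its predicates such that $\operatorname{rk}(P_i)=\operatorname{rk}(P)+1$ for all premises of every rule.

**Lemma 10.** *Deciding whether the goal is derivable is EXPTIME-hard. For layered programs, it is PSPACE-hard.*

*Proof.* EXPTIME equals alternating polynomial space, and PSPACE equals alternating polynomial time [3]. Consider an alternating machine with one binary tape of polynomial length $N$. We may assume that each non-halting state has exactly two transitions for each scanned bit, that both move the head, and that they lead to different states.

The predicates are the pairs of a state and a head position, so facts are configurations. Accepting states give rules without premises. For every head position $j$ and bit $b$, an existential state gives two rules with one premise, and a universal state gives one rule with two premises. Their subcube is $\{c: c_j=b\}$, and each $\delta_i$ is zero or the $j$-th unit vector. Rules that leave the tape are omitted.

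The initial configuration is derivable exactly if the machine accepts. For a polynomial-time machine, we add a step counter to the predicates and use it as the rank. ∎

For the rest of this section, fix $k\ge1$ and put $K=540k$. Given a program with $R$ rules, let $q$ be the least prime greater than $\max\{6K,2R\}$.

### 4.1 One-way switches

We first translate the program into an exponentially large linear system over $\mathbb F_2$. Every fact $P(c)$ receives $q^2$ *large variables* $Y_{P,u}(c)$, one for each $u\in\mathbb F_q^2$.

A *curve* is the graph of a polynomial of degree at most $2$ over $\mathbb F_q$. Each curve has $q$ points, and distinct curves share at most two. There are $q^3\ge 2Rq^2+1$ curves. So we can choose pairwise distinct curves $L_*$ and $L(\rho,i,u)$, for every rule $\rho$, premise $i$ of $\rho$, and point $u$.

For every rule $\rho$ as above, every $u\in\mathbb F_q^2$, and every $c\in D$, we introduce the *large equation*

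$$Y_{P,u}(c)+\sum_{i=1}^r\ \sum_{w\in L(\rho,i,u)}Y_{P_i,w}(c+\delta_i)=0.\tag{1}$$

We call $Y_{P,u}(c)$ its *output*. The $q^2$ equations for fixed $\rho$ and $c$ form a *one-way switch*. For the goal, we add the large equation

$$\sum_{w\in L_*}Y_{P_*,w}(c_*)=1.\tag{2}$$

The *sort* of $Y_{P,u}(c)$ is $(P,u)$. Equation (1) has sort $(\rho,u)$, and Equation (2) has sort $*$. Thus, the equations of a sort $\gamma$ have the form

$$\sum_{\xi\in\Xi(\gamma)}Y_\xi(c+\delta_{\gamma\xi})=b_\gamma\qquad(c\in D_\gamma),$$

where $\Xi(\gamma)$ is a set of variable sorts and $D_\gamma$ is a subcube. For variable sorts, put $D_\xi=\mathbb F_2^N$. An *object* is a large variable or a large equation. We identify it with its pair $(\sigma,c)$ of a sort $\sigma$ and an address $c\in D_\sigma$.

A large variable is *forced* if its fact is derivable, and *free* otherwise.

**Lemma 11** (compare the switches in [8, 10]). *The large system has the following properties.*

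1. *Distinct equation sorts $\gamma,\gamma'$ satisfy $|\Xi(\gamma)\cap\Xi(\gamma')|\le6$. Distinct large equations share at most six variables.*
2. *Suppose that the goal is not derivable. Then every large equation either contains at least $q$ free variables, or has right-hand side $0$ and contains only forced variables.*
3. *Suppose that the goal is derivable. Then there is a finite rooted tree labeled by objects whose root is Equation (2). The children of an equation are its variables other than the output, each once. The only child of a variable is an equation with that output.*

*Proof.* The output sorts of $\gamma$ and $\gamma'$ account for at most two common sorts. Every other common sort lies on a curve of $\gamma$ and on a curve of $\gamma'$ for the same predicate. There are at most two such pairs of curves, and each pair has at most two common points. Equations of the same sort with different addresses share no variable. This proves Property 1.

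An underivable premise of Equation (1) contributes $q$ free variables. If all premises are derivable, then so is the conclusion, and all variables are forced. Equation (2) has $q$ free variables when the goal is not derivable. This proves Property 2.

For Property 3, unfold a derivation of the goal. Below each variable, use a rule that derives its fact at the earliest possible stage. ∎

We assign an integer *level* $\lambda(\sigma)$ to every sort, in one of two ways. *Flat levels* are all zero. For a layered program, the *layered levels* are

$$\lambda(P,u)=2\operatorname{rk}(P),\qquad\lambda(\rho,u)=2\operatorname{rk}(P_\rho)+1,\qquad\lambda(*)=2\operatorname{rk}(P_*)-1,$$

where $P_\rho$ is the predicate in the conclusion of $\rho$. In both cases, $|\lambda(\gamma)-\lambda(\xi)|\le1$ for all $\xi\in\Xi(\gamma)$. Layered levels increase by exactly one from parent to child in the tree of Lemma 11. They are needed only for PSPACE-hardness.

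### 4.2 From programs to graphs

A *window* is a set $T\subseteq[N]$ with $|T|\le2K$, and a *view* is a map $\alpha\colon T\to\mathbb F_2$ on a window. For an address $\delta$, we write $\alpha+\delta$ for $\alpha+\delta|_T$. Two views are *compatible* if they agree wherever both are defined. We will use the following observation.

> (H) If pairwise compatible views each extend to an address in a subcube $D$, then they have a common extension in $D$.

We introduce a *small variable* $x_{\xi,\alpha}$ for every variable sort $\xi$ and every view $\alpha$. Let $\gamma$ be an equation sort, and let $\alpha$ be a view on $T$ that extends to an address in $D_\gamma$. We introduce the equation

$$E(\gamma,\alpha)\colon\qquad\sum_{\xi\in\Xi(\gamma)}x_{\xi,\,\alpha+\delta_{\gamma\xi}}+\sum_{T'\ne T}s_{\gamma,\{T,T'\},\,\alpha|_{T\cap T'}}=\begin{cases}b_\gamma&\text{if }T=\emptyset,\\0&\text{otherwise.}\end{cases}$$

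Here $T'$ ranges over windows, and the *slack variables* $s$ are further small variables.

An assignment $a$ to the small variables gives the large variable $(\xi,c)$ the *value*

$$\bar a(\xi,c)=\sum_T a(x_{\xi,\,c|_T}).$$

If we add the equations $E(\gamma,c|_T)$ over all windows $T$, every slack variable occurs twice. The sum is therefore

$$\sum_{\xi\in\Xi(\gamma)}\bar a(\xi,c+\delta_{\gamma\xi})=b_\gamma,\tag{3}$$

which is the large equation $(\gamma,c)$.

We now define a base $B$. Write $E(\gamma,\alpha)$ as $y_1+\dots+y_m=b$, and note that $m\ge2$. Using private *chain variables* $z_1,\dots,z_{m-1}$, which also count as small, split it into

$$y_1+z_1=0,\qquad z_{i-1}+y_i+z_i=0\quad(1<i<m),\qquad z_{m-1}+y_m=b.$$

Each of these equations is a gadget of sort $\gamma$ with view $\alpha$. In addition, every variable $x_{\xi,\alpha}$ forms a gadget of sort $\xi$ with view $\alpha$ and no equation. Gadgets and objects inherit the level of their sort.

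Two distinct gadgets are joined in the following cases.

- They have the same sort and compatible views. The edge is tight.
- They have sorts $\gamma$ and $\xi\in\Xi(\gamma)$ and views $\alpha$ and $\beta$, respectively, and $\alpha+\delta_{\gamma\xi}$ is compatible with $\beta$. The edge is tight.
- Their levels differ by at least two. The edge is loose.

There are at most $(2N+1)^{2K}$ views and polynomially many sorts. So for fixed $k$, the base and both CFI-graphs can be computed in polynomial time.

For an object $o=(\sigma,c)$, let $Q(o)$ be the set of gadgets of sort $\sigma$ whose view is a restriction of $c$. This is a clique with tight edges. Let $\operatorname{Var}(o)$ be the set of small variables of these gadgets, and extend this notation to sets of objects by taking unions. If $o'$ is a variable of the equation $o$, then $\operatorname{Var}(o')\subseteq\operatorname{Var}(o)$, and $Q(o)$ and $Q(o')$ are completely joined by tight edges.

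**Lemma 12.** *If the goal is derivable, then some homomorphism from a thick tree to $B$ has no lift. With layered levels, the same holds for a trivially perfect graph.*

*Proof.* Take the tree from Lemma 11. Replace each node labeled $o$ with a copy of $Q(o)$, and completely join the copies at adjacent nodes. This thick tree maps naturally to $B$.

Suppose that this homomorphism has a lift. At a node labeled $o$, the lift gives an assignment to $\operatorname{Var}(o)$ that satisfies all gadgets in $Q(o)$. The assignments at adjacent nodes agree on common variables. Hence every variable node has a value, and by (3) these values satisfy the equation at each equation node. Working upwards from the leaves, Equation (1) shows that all values are zero. This contradicts Equation (2) at the root.

With layered levels, we also join the cliques of every ancestor and descendant at distance at least two. The new edges map to loose edges. The resulting graph is trivially perfect, and its homomorphism to $B$ still has no lift. ∎

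### 4.3 Lifting homomorphisms

It remains to construct lifts when the goal is not derivable. We first bound the information that can cross a piece.

The *load* of a set of objects is the largest number of its members on five consecutive levels. Load is subadditive. Fix a homomorphism $h\colon F\to B$. An edge $uv$ of $F$ *carries* a small variable if $h(u)h(v)$ is tight and both gadgets contain the variable.

**Lemma 13.** *For every piece of $F$, there is a set $\mathcal O$ of objects of load at most $180$ such that $\operatorname{Var}(\mathcal O)$ contains all variables carried by edges of the piece.*

*Proof.* First, consider the edges meeting a clique. The image of the clique is a clique in $B$. Its gadgets on one level are tightly adjacent, so they have at most one equation sort and at most one variable sort. By (H), its gadgets of one sort lie in a single set $Q(o)$. Thus, two objects per level suffice.

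Next, consider a complete bipartite subgraph, and let $A$ and $A'$ be the images of its sides. Distinct gadgets of variable sorts have no common variable. So every edge that carries a variable has an end whose image has an equation sort.

Fix a level $\ell$. Let $A_\ell$ consist of the gadgets in $A$ that have an equation sort and level $\ell$. Let $A'_\ell$ consist of the gadgets in $A'$ with a tight edge to $A_\ell$. Their levels differ from $\ell$ by at most one. Hence *all* edges between $A_\ell$ and $A'_\ell$ are tight.

**Claim 14.** *There is a set $\mathcal O_\ell$ of at most six objects, on levels $\ell-1$ to $\ell+1$, such that $\operatorname{Var}(\mathcal O_\ell)$ contains every variable that occurs in both $A_\ell$ and $A'_\ell$.*

*Proof of the claim.* We may assume that $A_\ell$ is nonempty. Suppose first that all its gadgets have the same sort $\gamma$.

Give every small variable of a gadget of sort $\gamma$ a *position*. The position of $x_{\xi,\beta}$ is $\beta+\delta_{\gamma\xi}$. The position of a slack variable is its last index, and that of a chain variable is the view of its gadgets. For $c\in D_\gamma$, a variable belongs to $\operatorname{Var}(\gamma,c)$ whenever its position is a restriction of $c$.

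Every gadget in $A'_\ell$ has sort $\gamma$ or a sort $\xi\in\Xi(\gamma)$. In the second case, shift its view by $\delta_{\gamma\xi}$. Now let $y$ and $y'$ both occur in $A_\ell$ and in $A'_\ell$. Choose $p\in A_\ell$ containing $y$ and $p'\in A'_\ell$ containing $y'$. The position of $y$ is a restriction of the view of $p$. The position of $y'$ is a restriction of the possibly shifted view of $p'$. Since $pp'$ is tight, the two positions are compatible. Every position extends to an address in $D_\gamma$, so by (H) one object $(\gamma,c)$ suffices.

Suppose now that $A_\ell$ contains two different sorts $\gamma$ and $\gamma'$. Then every gadget in $A'_\ell$ has a sort in $\Xi(\gamma)\cap\Xi(\gamma')$. By Lemma 11, there are at most six such sorts.

Let $x_{\xi,\beta}$ and $x_{\xi,\beta'}$ occur on both sides. Choose $p\in A_\ell$ containing $x_{\xi,\beta}$. If $p$ has sort $\eta$, then its view is $\beta+\delta_{\eta\xi}$. It is tightly adjacent to the gadget $x_{\xi,\beta'}$ in $A'_\ell$, so $\beta$ and $\beta'$ are compatible. By (H), one object for each sort $\xi$ suffices. ◁

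Apply the claim for all $\ell$, and again with the two sides exchanged. This gives at most $2\cdot3\cdot6=36$ objects per level, and hence load at most $180$. ∎

A large variable *occurs* in a set $\mathcal O$ of objects if it belongs to $\mathcal O$ or to an equation in $\mathcal O$. An assignment $a\colon\operatorname{Var}(\mathcal O)\to\mathbb F_2$ is *safe* for $\mathcal O$ if

1. it satisfies all gadgets in $Q(o)$ for every $o\in\mathcal O$, and
2. every forced variable that occurs in $\mathcal O$ has value zero.

Restricting a safe assignment to the variables of a subset of $\mathcal O$ gives a safe assignment for that subset. The next lemma shows that safe assignments can also be extended.

**Lemma 15.** *Suppose that the goal is not derivable. Let $\mathcal O\subseteq\mathcal O'$ be sets of objects of load at most $K$. Then every safe assignment for $\mathcal O$ extends to a safe assignment for $\mathcal O'$.*

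*Proof.* By induction, we may assume that $\mathcal O'=\mathcal O\cup\{o\}$ with $o\notin\mathcal O$. Call a large variable *new* if it occurs in $\{o\}$ but not in $\mathcal O$.

**Claim 16.** *The assignment can be extended to the small variables of the new large variables so that these take any prescribed values.*

*Proof of the claim.* Let $(\xi,c)$ be new. A variable of sort $\xi$ can occur only in objects whose level differs from $\lambda(\xi)$ by at most one. Each object contributes at most one variable of this sort. So at most $K$ variables $(\xi,c_i)$ occur in $\mathcal O$.

Choose a window $T$ that contains, for each $i$, a coordinate at which $c$ and $c_i$ differ. Then $x_{\xi,c|_T}$ is unassigned. Assign the other missing variables of $\operatorname{Var}(\xi,c)$ arbitrarily, and use this one to obtain the prescribed value. The new variables have distinct sorts, so these choices do not interfere. ◁

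If $o$ is a variable, we give it value zero if it is new, and we are done. So let $o=(\gamma,c)$ be an equation.

An object of $\mathcal O$ in which a variable of $o$ occurs lies within two levels of $o$. There are at most $K$ such objects. By Lemma 11, at most $6K<q$ variables of $o$ occur in $\mathcal O$. If $o$ has at least $q$ free variables, then one of them is new. We give all other new variables value zero and choose the value of this one so that (3) holds. Otherwise, Lemma 11 says that all variables of $o$ are forced and $b_\gamma=0$. In that case, giving all new variables value zero satisfies (3). In both cases, the second condition of safety holds.

It remains to assign the slack and chain variables. Let $(\gamma,c_1),\dots,(\gamma,c_j)$ be the objects of sort $\gamma$ in $\mathcal O$, where $j\le K$. Call a window $T$ *fresh* if $c|_T\ne c_i|_T$ for all $i$. If $T$ is not fresh, then $E(\gamma,c|_T)$ belongs to an object of $\mathcal O$, so it and its chain are already assigned and satisfied.

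The slack variable $s_{\gamma,\{T,T'\},c|_{T\cap T'}}$ is unassigned exactly if $T\cap T'$ is fresh. In that case, $T$ and $T'$ are fresh too. The unassigned slack variables are therefore the edges of a graph $\Phi$ on the fresh windows, in which distinct windows are adjacent if their intersection is fresh.

**Claim 17.** *The graph $\Phi$ is connected.*

*Proof of the claim.* Let $T$ and $T'$ be fresh. By keeping one distinguishing coordinate for each $i$, we find fresh subsets $T_0\subseteq T$ and $T_0'\subseteq T'$ of size at most $K$. Their union is a fresh window. It is equal or adjacent to each of $T$ and $T'$. ◁

Set all unassigned slack variables of $o$ to zero. Since (3) holds, an even number of the equations $E(\gamma,c|_T)$ are violated, and all of them have fresh windows. Pair these windows. For each pair, flip the slack variables along a path in $\Phi$ between them. Now all equations $E(\gamma,c|_T)$ hold.

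Finally, the chain variables of the equations with fresh windows are still unassigned. We set them to the required partial sums. This satisfies all gadgets in $Q(o)$ and changes no variable in $\operatorname{Var}(\mathcal O)$. ∎

**Lemma 18.** *If the goal is not derivable and $F$ has cover-width at most $k$, then every homomorphism $h\colon F\to B$ has a lift.*

*Proof.* Fix a layout witnessing the cover-width. By Lemma 13, every node $t$ has a set $\mathcal O_t$ of load at most $180k$ such that $\operatorname{Var}(\mathcal O_t)$ contains all variables carried by $E_t$. At the root, we take the empty set.

We construct safe assignments for the sets $\mathcal O_t$ from the root downwards. If $t$ has children $t'$ and $t''$, then $\mathcal O_t\cup\mathcal O_{t'}\cup\mathcal O_{t''}$ has load at most $540k=K$. We extend the assignment at $t$ to this union by Lemma 15 and restrict it to the two children.

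At a leaf $v$, choose an object $o$ with $h(v)\in Q(o)$. Extend the assignment to $\mathcal O_v\cup\{o\}$, and let $a_v$ be its restriction to the variables of $h(v)$. Then $a_v$ satisfies $h(v)$.

Suppose that an edge $uv$ carries a variable $y$. This edge lies in $E_t$ for every node $t$ on the path between the leaves $u$ and $v$, except for their lowest common ancestor. So $y$ belongs to all the corresponding sets $\operatorname{Var}(\mathcal O_t)$. It has the same value at both children of the common ancestor, and this value is preserved down to $u$ and $v$. Hence $a_u(y)=a_v(y)$, and the assignments $a_v$ form a lift. ∎

We can now prove the four theorems.

*Proof of Theorem 4.* By Lemma 5, there is a $k$ such that all nonempty graphs in $\mathcal F$ have cover-width at most $k$. Given a program, construct $B$ for this $k$. For the first part, use flat levels. For the second part, start from a layered program and use layered levels. By Lemmas 6, 12, and 18,

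$$\mathrm{CFI}_0(B)\equiv_{\mathcal F}\mathrm{CFI}_1(B)\quad\Longleftrightarrow\quad\text{the goal is not derivable.}$$

Since EXPTIME and PSPACE are closed under complement, Lemma 10 gives both claims. ∎

*Proof of Theorems 1, 2, and 3.* Thick trees are chordal and belong to $\mathcal{CW}_3$, and trivially perfect graphs belong to $\mathcal{CW}_2$. So Theorem 4 gives the lower bounds. Lemmas 8 and 9 give the matching upper bounds.

For the time bound in Theorem 1, use the time hierarchy theorem to choose a language in EXPTIME that cannot be decided in time $O(2^m)$ on inputs of length $m$. For some constant $d$, its reduction to $\mathrm{HomInd}(\mathcal{CW}_k)$ produces graphs of order $O(m^d)$. Every $\varepsilon$ with $0<\varepsilon<1/d$ then has the required property. ∎

## 5 Conclusion

We have classified homomorphism indistinguishability over graphs of clique-width at most $k$. It is trivial for $k=1$, PSPACE-complete for $k=2$, and EXPTIME-complete for all $k\ge3$. Thus, from dimension three on, the dense Weisfeiler-Leman algorithm is complete for exponential time in the same sense in which the classical algorithm is complete for polynomial time.

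Our lower bound $2^{n^\varepsilon}$ does not match the upper bound $2^{O(kn)}$. The main loss comes from using all windows of size at most $2K$. It would be interesting to know whether a more economical compression gives an unconditional bound of $2^{\Omega(n)}$.

Two further questions remain. The first is whether Theorem 4 extends to more general width parameters such as mim-width, where a cut need not be covered by boundedly many pieces. The second is the dense analogue of the identification problem of [10]: how hard is it to decide whether a given graph is determined up to isomorphism by its homomorphism counts from $\mathcal{CW}_k$?
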